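\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\pr{\textup{pr}}
\def\dd{\,\textup{d}}
\def\CR{\textup{cr}}
\def\EB{\textup{eb}}
\def\Pb{\overline{\Phi}}

\begin{document}
\title{Sharp Power and Sample Size Bounds for Rerandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rerandomization makes the mean-difference estimator more precise, yet it can reduce testing power when the variance is estimated conservatively. For the Mahalanobis criterion, Branson, Li and Ding showed that no power is lost once power reaches one half, and conjectured that the type-I error is never larger than under complete randomization. We determine the worst case exactly, for all symmetric convex balance criteria. At every effect size, asymptotic power under rerandomization is at least the smaller of the powers under complete randomization and under exact covariate balance, and this bound is best possible. We also prove the type-I error conjecture, and show that the power curves of rerandomization and complete randomization cross exactly once unless they coincide. The crossing has a sharp closed-form upper bound. In particular, with Neyman's variance estimator, rerandomization loses no power when the average effect is at least $z_{1-\alpha}S_\tau N^{-1/2}$, where $S_\tau$ is the standard deviation of the $N$ individual effects.
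\end{abstract}

\section{Introduction}

We study tests for the average treatment effect in experiments with a treatment group and a control group. Under rerandomization \citep{morgan2012}, assignments are redrawn until the groups have similar covariates. \citet{li2018} derived the limiting distribution of the mean-difference estimator when similarity is measured by the Mahalanobis distance, and showed that confidence intervals are shorter than under complete randomization.

Many other balance criteria are now available; these include tiers of covariates \citep{morgan2015}, ridge penalties \citep{branson2021}, general quadratic forms \citep{schindl2024}, $p$-values of balance tests \citep{zhao2021}, and the best of a fixed number of randomizations \citep{wang2023}. The guarantees in these works concern precision, as measured by variances or symmetric quantile ranges. For example, \citet{zhao2021} used the Gaussian correlation inequality to show that the estimator becomes more peaked. Precision alone does not determine power, because the critical value comes from a conservative estimate of the sampling distribution.

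The closest work is \citet{branson2024}, whose numbering we take from the arXiv version. For the Mahalanobis criterion, their Theorem 4 shows that rerandomization is at least as powerful as complete randomization if variance estimation is consistent or if power under rerandomization is at least one half. Their examples show that the comparison can otherwise reverse, and that it reverses only well below this cutoff when the variance estimator is mildly conservative. Their Appendix F conjectures that rerandomization never has the larger type-I error, and verifies this in the limit of exact balance. They leave other criteria open. We know of no later improvement of these results.

This work finds the exact lower envelope of the power curves of all symmetric convex criteria (Theorem \ref{thm:main}). The envelope gives the best possible cutoff for every significance level, every strength of covariates and every degree of conservativeness. We also prove the conjecture, show that the power curves cross only once (Theorem \ref{thm:cross}), and obtain sample size bounds (Theorem \ref{thm:size}). The results are new already for the Mahalanobis distance. Our main tool is a sharp inequality for the quantiles of a symmetric strongly log-concave variable as Normal noise is added (Theorem \ref{thm:quantile}). All proofs are in the supplementary material.

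\section{Notation for Experiments and Balance Criteria}

There are $N$ subjects with fixed potential outcomes $Y_i(1),Y_i(0)$ and covariates $X_i\in\mathbb R^K$. The treatment and control groups have sizes $N_1=p_1N$ and $N_0=p_0N$. Let $\tau$ be the average of $\tau_i=Y_i(1)-Y_i(0)$, and let $\hat\tau$ be the difference between the observed group means. Write $S_1^2,S_0^2,S_\tau^2,S_X^2$ for the finite-population variances of $Y(1),Y(0),\tau_i,X$, and $S_{X,j}$ for the covariance of $X$ and $Y(j)$. Define
\[
V=\frac{S_1^2}{p_1}+\frac{S_0^2}{p_0}-S_\tau^2,\qquad
b=(p_1p_0)^{1/2}(S_X^2)^{-1/2}\Big(\frac{S_{X,1}}{p_1}+\frac{S_{X,0}}{p_0}\Big),\qquad
R^2=\frac{\|b\|^2}{V}.
\]
Here $R^2$ is the squared multiple correlation of \citet{li2018}. We impose their regularity condition, and use the same symbols for these quantities and their limits.

\begin{condition}\label{cond}
As $N\to\infty$ with $K$ fixed, $p_1$ and $p_0$ have positive limits; the variances and covariances above converge, with $S_X^2$ nonsingular and $V>0$ in the limit; and $\max_i\{Y_i(j)-\bar Y(j)\}^2=o(N)$ for $j=0,1$ and $\max_i\|X_i-\bar X\|^2=o(N)$.
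\end{condition}

Let $D_N=(N_1N_0/N)^{1/2}(S_X^2)^{-1/2}(\bar X_1-\bar X_0)$ be the standardized difference in covariate means. A \emph{balance criterion} is an even log-concave function $h:\mathbb R^K\to[0,1]$ that is positive on a set of positive measure. Complete randomizations are drawn until one is accepted, and a draw is accepted with probability $h(D_N)$. The main example is the indicator of a symmetric convex set. The ball $\|d\|^2\le a$ gives the Mahalanobis criterion, and ellipsoids, slabs and their intersections give the limiting forms of the tiered, ridge, quadratic-form and $p$-value criteria. The best of $T$ randomizations has the same limiting distribution as the criterion $h(d)=\pr(\chi_K>\|d\|)^{T-1}$, which is log-concave because $\chi_K$ has a log-concave density.

Throughout, $\phi$, $\Phi$, $\Pb=1-\Phi$ and $z_p$ denote the standard Normal density, distribution function, survival function and $p$-quantile. The variable $\varepsilon\sim\mathcal N(0,1)$ is independent of everything else.

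\section{Power Under General Balance Criteria}

\subsection{Inference and Power}

Let $D_h$ have density proportional to $h(d)\exp(-\|d\|^2/2)$. If $R^2=0$, rerandomization has no asymptotic effect, so we assume $R>0$ and set $L=b^\T D_h/\|b\|$. Marginals of log-concave functions are log-concave \citep{prekopa1973}, so $L$ belongs to the class
\[
\mathcal C=\{\text{random variables with density }\phi g,\text{ where $g$ is even and log-concave}\}.
\]

Let $\hat b$ be $b$ with each $S_{X,j}$ replaced by its sample version. Let $\hat V$ be a variance estimator whose probability limit under complete randomization is $\tilde V\ge V$, and put $\kappa=\tilde V/V$. Neyman's estimator has $\tilde V-V=S_\tau^2$. For the estimator of \citet{ding2019}, $\tilde V-V$ is the part of $S_\tau^2$ not explained linearly by $X$. For $0<\alpha<1/2$, we reject $H_0:\tau=0$ in favor of $\tau>0$ when
\begin{equation}\label{eq:test}
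N^{1/2}\hat\tau\ \text{ exceeds the $(1-\alpha)$-quantile of }\ (\hat V-\|\hat b\|^2)_+^{1/2}\varepsilon+\hat b^\T D_h,
\end{equation}
with $\hat V$ and $\hat b$ held fixed. For the Mahalanobis criterion this is asymptotically the test of \citet{branson2024}, and the next result is a routine extension of their Theorem 1.

\begin{theorem}\label{thm:power}
Under Condition \ref{cond}, if $N^{1/2}\tau/V^{1/2}\to\delta$, the power of the test \eqref{eq:test} converges to
\[
\beta_h(\delta)=\pr\{(1-R^2)^{1/2}\varepsilon+RL+\delta>c_h\},
\]
where $c_h$ is the $(1-\alpha)$-quantile of $(\kappa-R^2)^{1/2}\varepsilon+RL$.
\end{theorem}

\subsection{Two Benchmarks}

Complete randomization corresponds to $L\sim\mathcal N(0,1)$. Exact balance corresponds to $L=0$, the limit of the Mahalanobis criterion as $a\to0$; see \citet{wang2022} for designs that attain it. The two powers are
\[
\beta_\CR(\delta)=\Phi(\delta-\kappa^{1/2}z_{1-\alpha}),\qquad
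\beta_\EB(\delta)=\Phi\left\{\frac{\delta-(\kappa-R^2)^{1/2}z_{1-\alpha}}{(1-R^2)^{1/2}}\right\}.
\]
When $R^2=1$, we read $\beta_\EB(\delta)$ as the indicator of $\delta\ge(\kappa-1)^{1/2}z_{1-\alpha}$. Define
\begin{equation}\label{eq:delta0}
y_0=z_{1-\alpha}\,\frac{1+(1-R^2)^{1/2}}{\kappa^{1/2}+(\kappa-R^2)^{1/2}},\qquad
\delta_0=\kappa^{1/2}z_{1-\alpha}-y_0,\qquad \gamma_0=\Pb(y_0).
\end{equation}
Then $\beta_\EB(\delta)<\beta_\CR(\delta)$ exactly when $\delta<\delta_0$, and $\beta_\CR(\delta_0)=\gamma_0$.

\section{Comparison with Complete Randomization}

\subsection{Quantile Inequalities}

For $L\in\mathcal C$ and $\sigma\ge0$, let $q(z,\sigma)$ be the $\Phi(z)$-quantile of $L+\sigma\varepsilon$, and write $k=(1+\sigma^2)^{1/2}$. The benchmarks have $q=kz$ and $q=\sigma z$. Subscripts $z$ and $\sigma$ on $q$ denote partial derivatives. We first record that $L+\sigma\varepsilon$ lies between the benchmarks in the dispersive order.

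\begin{proposition}\label{prop:disp}
For $L\in\mathcal C$, $\sigma\ge0$ and all $z$, we have $\sigma<q_z(z,\sigma)\le k$. The second inequality is strict unless $L\sim\mathcal N(0,1)$.
\end{proposition}

For the Mahalanobis criterion, $q_z\le k$ is Theorem 3 of \citet{branson2024}. In general it is the one-dimensional case of the contraction theorem of \citet{caffarelli2000}, and we claim no novelty for it.

Proposition \ref{prop:disp} compares quantiles of a single distribution. Under conservative inference, however, power depends on the gap between a quantile of the estimated distribution and a quantile of the true one, and these have different values of $\sigma$. The following theorem bounds that gap.

\begin{theorem}\label{thm:quantile}
Let $L\in\mathcal C$, $0\le\sigma_1\le\sigma_2$, $k_j=(1+\sigma_j^2)^{1/2}$ and $z>0$. If $y=z(\sigma_1+k_1)/(\sigma_2+k_2)$, then
\[
q(z,\sigma_2)-q(y,\sigma_1)\ \le\ \sigma_2z-\sigma_1y\ =\ k_2z-k_1y .
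\]
\end{theorem}

Equality holds at both extremes, $L\sim\mathcal N(0,1)$ and $L\to0$. The proof reduces the inequality to the densities proportional to $\exp(-x^2/2-m|x|)$, where it ultimately rests on the convexity of the Normal hazard function.

\subsection{Power Comparisons}

Our main result is that no balance criterion is less powerful than both benchmarks.

\begin{theorem}\label{thm:main}
For every balance criterion $h$, every $R^2\in(0,1]$, every $\kappa\ge1$ and every $\delta$,
\begin{equation}\label{eq:main}
\beta_h(\delta)\ \ge\ \min\{\beta_\CR(\delta),\,\beta_\EB(\delta)\}.
\end{equation}
In particular, $\beta_h(\delta)\ge\beta_\CR(\delta)$ for all $\delta\ge\delta_0$. For each $K$ and $\delta$, the right side of \eqref{eq:main} is the infimum of $\beta_h(\delta)$ over Mahalanobis criteria with thresholds $a\in(0,\infty)$. Hence $\delta_0$ cannot be lowered.
\end{theorem}

The largest power loss that rerandomization can cause at effect size $\delta$ is therefore $\{\beta_\CR(\delta)-\beta_\EB(\delta)\}_+$. The sharpness is not vacuous: $V$ and $R^2$ depend on the outcomes only through $p_0Y_i(1)+p_1Y_i(0)$, whereas for both estimators above $\tilde V-V$ depends only on the $\tau_i$, so every pair $(R^2,\kappa)$ can occur.

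In our notation, the cutoff in Theorem 4 of \citet{branson2024} is $\delta\ge c_h$. Proposition \ref{prop:disp} gives $c_h>(\kappa-R^2)^{1/2}z_{1-\alpha}\ge\delta_0$, so the new cutoff is always smaller. In their example with $\alpha=0.05$, $R^2=0.5$ and $\kappa=1.1$, it falls from $1.27$ to $0.19$, and the corresponding power falls from $0.5$ to $\gamma_0=0.062$. In their example with $\kappa=10$, it falls from $5.07$ to $4.75$.

Differentiating \eqref{eq:delta0} shows that $\delta_0$ is nondecreasing in $R^2$, with value $(\kappa-1)^{1/2}z_{1-\alpha}$ at $R^2=1$. Thus, whatever the covariates and the criterion, rerandomization is asymptotically at least as powerful as complete randomization when
\[
\tau\ \ge\ z_{1-\alpha}(\tilde V-V)^{1/2}N^{-1/2},
\]
and no smaller cutoff works for all $R^2$. For Neyman's estimator this reads $\tau\ge z_{1-\alpha}S_\tau N^{-1/2}$, which does not involve the outcome variances.

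The next theorem describes what happens below the cutoff. We exclude $L\sim\mathcal N(0,1)$, for which $\beta_h=\beta_\CR$.

\begin{theorem}\label{thm:cross}
Suppose that $L$ is not standard Normal.
\begin{itemize}
\item[(i)] If $\kappa>1$, the type-I errors satisfy $\beta_\EB(0)\le\beta_h(0)<\beta_\CR(0)$.
\item[(ii)] There is a unique $\delta^*$ such that $\beta_h(\delta)-\beta_\CR(\delta)$ has the sign of $\delta-\delta^*$ for all $\delta$. If $\kappa=1$, then $\delta^*=0$. If $\kappa>1$, then $0<\delta^*\le\delta_0$.
\end{itemize}
\end{theorem}

Part (i) proves the conjecture of \citet{branson2024}, with strict inequality and for all criteria. By symmetry it also applies to the type-I errors of two-sided tests. Part (ii) shows that the loss of power they discovered always occurs under conservative inference, and that among nonnegative effects it occurs precisely on $[0,\delta^*)$.

\subsection{Sample Size Comparisons}

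Fix $\tau>0$ and a target power $\gamma\in[\alpha,1)$. As in \citet{branson2024}, we treat the population quantities as fixed and define $N_h=V\delta^2/\tau^2$, where $\delta$ solves $\beta_h(\delta)=\gamma$. For the benchmarks,
\[
N_\CR=\frac V{\tau^2}\big(\kappa^{1/2}z_{1-\alpha}+z_\gamma\big)^2,\qquad
N_\EB=\frac V{\tau^2}\big\{(\kappa-R^2)^{1/2}z_{1-\alpha}+(1-R^2)^{1/2}z_\gamma\big\}^2.
\]

\begin{theorem}\label{thm:size}
For every balance criterion, $N_h\le\max(N_\CR,N_\EB)$, and the bound is best possible. If $L$ is not standard Normal, then $N_h\le N_\CR$ if and only if $\gamma\ge\beta_\CR(\delta^*)$. Moreover,
\[
\beta_\CR(\delta^*)\le\gamma_0\le\Pb\big[z_{1-\alpha}\{\kappa^{1/2}-(\kappa-1)^{1/2}\}\big]<1/2 .
\]
\end{theorem}

This sharpens the sufficient condition $\gamma\ge1/2$ in Theorem 5 of \citet{branson2024}. For instance, if $\alpha=0.05$ and $\kappa\le2$, rerandomization never needs more subjects once $\gamma\ge0.25$.

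\section{Discussion and Conclusion}

The worst case for rerandomization can be computed from two Normal power curves, with no knowledge of the balance criterion. A practitioner who sizes an experiment for complete randomization at any power above $\gamma_0$ can adopt any symmetric convex criterion without losing asymptotic power.

Our proofs use only that the limiting distribution is a Normal variable plus a multiple of a member of $\mathcal C$, and that its estimate overstates the Normal component. They therefore apply to any other design with this structure. We have not treated a diverging number of covariates, joint tests in multi-arm experiments, or the exact power of two-sided tests. We also do not know the sharp lower bound on $\delta^*$ for given $R^2$ and $\kappa$.

\newpage
\begin{center}\LARGE Supplementary Material\end{center}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

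Appendix \ref{a:power} proves Theorem \ref{thm:power}, the power formula. Appendix \ref{a:disp} proves Proposition \ref{prop:disp} and collects identities for quantiles. Appendix \ref{a:quantile} proves the quantile inequality, Theorem \ref{thm:quantile}. Appendices \ref{a:main}, \ref{a:cross} and \ref{a:size} prove Theorems \ref{thm:main}, \ref{thm:cross} and \ref{thm:size}.

\section{Proof of Theorem \ref{thm:power}}\label{a:power}

Under complete randomization and Condition \ref{cond}, the pair $\{N^{1/2}(\hat\tau-\tau),D_N\}$ converges in distribution to $\{(V-\|b\|^2)^{1/2}\varepsilon+b^\T D,\,D\}$ with $D\sim\mathcal N(0,I_K)$, and $\hat b\to b$ in probability \citep{li2017,li2018}. The assignment under rerandomization has density $h(D_N)/E\{h(D_N)\}$ relative to complete randomization. The function $h$ is bounded and, being log-concave, continuous almost everywhere. Thus $E\{h(D_N)\}\to E\{h(D)\}>0$, the weak convergence persists with $D_h$ in place of $D$, and $(\hat V,\hat b)\to(\tilde V,b)$ in probability.

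The limiting distributions have densities that are positive on an interval and zero elsewhere. Hence the critical value in \eqref{eq:test} converges in probability to $V^{1/2}c_h$, and Slutsky's theorem gives the result. \qed

\section{Proof of Proposition \ref{prop:disp}}\label{a:disp}

Let $F_\sigma$ and $f_\sigma=e^{-\psi}$ be the distribution function and density of $L+\sigma\varepsilon$. Primes on $f_\sigma$ and $\psi$ denote derivatives in $x$. Completing the square gives $f_\sigma(x)=k^{-1}\phi(x/k)E\{g(x/k^2+\sigma\varepsilon/k)\}$. The expectation is log-concave in $x$ by Pr\'ekopa's theorem, so $\psi(x)-x^2/(2k^2)$ is convex. For $\sigma>0$, direct differentiation gives $\psi''(x)=\sigma^{-2}-\sigma^{-4}\textup{var}(L\mid L+\sigma\varepsilon=x)$. Therefore
\begin{equation}\label{eq:curv}
k^{-2}\le\psi''<\sigma^{-2}\qquad(\sigma>0).
\end{equation}

Let $M(x)=\Pb(x)/\phi(x)=\int_0^\infty e^{-xv-v^2/2}\dd v$ be Mills' ratio, which is strictly decreasing. Write $q=q(z,\sigma)$ and $\mu=\psi'(q)$, taking any subgradient if $\sigma=0$. Then $q_z=\phi(z)/f_\sigma(q)$, and
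\begin{equation}\label{eq:tangent}
f_\sigma(q+v)\le f_\sigma(q)\exp\{-\mu v-v^2/(2k^2)\}\qquad(v\in\mathbb R).
\end{equation}
Integrating over $v>0$ and over $v<0$ yields
\[
\frac{q_z}k\le\min\left\{\frac{M(k\mu)}{M(z)},\ \frac{M(-k\mu)}{M(-z)}\right\}\le1 .
\]
If $q_z=k$, then $k\mu=z$ and \eqref{eq:tangent} is an equality almost everywhere. In that case $L+\sigma\varepsilon$ is Normal with variance $k^2$, so $L\sim\mathcal N(0,1)$ by symmetry.

For $\sigma>0$, \eqref{eq:curv} gives the strict reverse of \eqref{eq:tangent} for $v\ne0$, with $\sigma$ in place of $k$. Hence $q_z/\sigma>\max\{M(\sigma\mu)/M(z),\,M(-\sigma\mu)/M(-z)\}\ge1$. For $\sigma=0$, the bound $q_z>0$ is clear. \qed

\medskip
We record some consequences. The function $q$ is odd in $z$, continuous for $\sigma\ge0$, and smooth for $\sigma>0$. Since $q(0,\sigma)=0$ and $\psi'(0)=0$,
\begin{equation}\label{eq:basic}
\sigma z<q\le kz,\qquad q/k^2\le\mu\le q/\sigma^2\qquad(z,\sigma>0).
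\end{equation}
The heat equation gives $\partial_\sigma F_\sigma=\sigma f_\sigma'$ and $\partial_\sigma\psi=\sigma(\psi''-\psi'^2)$. With derivatives of $\psi$ evaluated at $q$, it follows that
\begin{equation}\label{eq:ident}
q_\sigma=\sigma\mu,\quad q_{z\sigma}=\sigma\psi''q_z,\quad \mu_z=\psi''q_z,\quad
\mu_\sigma=\sigma(\psi'''-\mu\psi''),\quad \mu=\frac z{q_z}+\frac{q_{zz}}{q_z^2}.
\end{equation}
The last identity is the logarithmic derivative of $q_z=\phi(z)/f_\sigma(q)$.

\section{Proof of Theorem \ref{thm:quantile}}\label{a:quantile}

For $z,\sigma>0$, define
\[
\Gamma(z,\sigma)=\frac z\sigma(\sigma+k-q_z)-k\mu .
\]
We will show that $\Gamma\ge0$. For $m\ge0$, let $L_m\in\mathcal C$ have density proportional to $\exp(-x^2/2-m|x|)$. A superscript $m$ marks quantities computed from $L_m$. Lemmas \ref{lem:sign}--\ref{lem:gamma} treat the comparison with $L_m$ and the inequality for $L_m$, and Lemma \ref{lem:all} combines them.

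Two ideas are borrowed. Counting sign changes of shifted distributions is the approach to dispersive orders of \citet{shaked1982}, also used by \citet{branson2024}. Comparing distributions along a heat flow is in the spirit of \citet{kim2012}. In addition, the limit $z\to0$ of Theorem \ref{thm:quantile} follows from Busemann's convexity theorem in the form of \citet{ball1988}, and Lemma \ref{lem:third} was suggested by the convexity of floating bodies \citep{meyer1991}; we use neither of these two results.

We do use the variation diminishing property of the Normal kernel \citep[Chapter 5, Theorem 3.1]{karlin1968}: convolving a bounded continuous function with a Normal density does not increase its number of sign changes, and if that number is finite and unchanged, the signs occur in the same order. We say that a function \emph{has the pattern} $(-,+,-,+)$ if it takes these strict signs at four increasing points.

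\begin{lemma}\label{lem:sign}
Let $L\in\mathcal C$, $m\ge0$, $\sigma>0$ and $z>0$, and put $d(\cdot)=q(\cdot,\sigma)-q^m(\cdot,\sigma)$.
\begin{itemize}
\item[(a)] If $d(z)=0$, then $d'(z)\le0$.
\item[(b)] If $d(z)\ge0$ and $d'(z)=0$, then $d''(z)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $d-C$ does not have the pattern $(-,+,-,+)$ for any $C\in\mathbb R$. Let $\Delta_\sigma(x)=F^m_\sigma(x-C)-F_\sigma(x)$, and define $\Delta_0$ likewise.

Suppose that $\Delta_0$ has the pattern. It vanishes at $\pm\infty$ and has derivative $f_0^m(x-C)-f_0(x)$ almost everywhere. So there are $t_1<\dots<t_5$ such that the ratio $f_0(x)/f_0^m(x-C)$ exceeds $1$ at $t_1,t_3,t_5$ and is below $1$ at $t_2,t_4$. This ratio is proportional to $g(x)\exp(-Cx+m|x-C|)$, which is log-concave on each of $(-\infty,C]$ and $[C,\infty)$. One of these half-lines contains $t_1,t_2,t_3$ or $t_3,t_4,t_5$, a contradiction.

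Hence $\Delta_0$ has at most three sign changes, and if it has three, the order is $(+,-,+,-)$. Since $\Delta_\sigma$ is a Normal convolution of $\Delta_0$, it does not have the pattern $(-,+,-,+)$. Finally, $d(\zeta)-C$ has the same sign as $\Delta_\sigma\{q(\zeta,\sigma)\}$, which proves the claim.

If (a) fails, then because $d$ is odd, it has the pattern at $-z-\eta,\,-z+\eta,\,z-\eta,\,z+\eta$ for small $\eta>0$. If (b) fails, choose a small $\eta\in(0,z)$ and a constant $C$ with $d(z)<C<\min\{d(z-\eta),d(z+\eta)\}$. Then $C>0=d(0)$, so $d-C$ has the pattern at $0,\,z-\eta,\,z,\,z+\eta$. Both conclusions contradict the claim.
\end{proof}

\begin{lemma}\label{lem:convex}
For $m\ge0$ and $z,\sigma>0$, we have $q^m\le zq^m_z$ and $q^m_{zz}\ge0$.
\end{lemma}

\begin{proof}
For $\omega\in(\sigma,k]$, the variable $L\sim\mathcal N(0,\omega^2-\sigma^2)$ belongs to $\mathcal C$ and has $q(\zeta,\sigma)=\omega\zeta$. By Proposition \ref{prop:disp}, both $q^m/z$ and $q^m_z$ lie in $(\sigma,k]$. Taking $\omega=q^m/z$ in Lemma \ref{lem:sign}(a) gives $q^m/z\le q^m_z$. Now take $\omega=q^m_z$. Then $d(z)\ge0$ and $d'(z)=0$, so Lemma \ref{lem:sign}(b) gives $q^m_{zz}\ge0$.
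\end{proof}

\begin{lemma}\label{lem:third}
For $L=L_m$, $\sigma>0$ and $x\ge0$,
\[
\psi'(x)\{\psi''(x)-k^{-2}\}-\psi'''(x)\ \le\ \frac x{\sigma^2}\{\psi''(x)-k^{-2}\}.
\]
\end{lemma}

\begin{proof}
The inequality says that $(\psi''-k^{-2})f_\sigma(x)e^{x^2/(2\sigma^2)}$ is nondecreasing for $x\ge0$. Put $n=m\sigma/k$ and $\lambda=x/(\sigma k)$. A change of variables in the convolution shows that $f_\sigma(x)e^{x^2/(2\sigma^2)}$ is proportional to
\[
B(\lambda)=\int e^{\lambda v-n|v|-v^2/2}\dd v=P+Q,\qquad P=M(n-\lambda),\quad Q=M(n+\lambda).
\]
Since $\sigma^{-2}-k^{-2}=(\sigma k)^{-2}$, we have $\psi''-k^{-2}=\{1-(\log B)''\}/(\sigma k)^2$, where primes on $B$, $P$ and $Q$ refer to $\lambda$. From $M'(x)=xM(x)-1$ we get $P'=1-(n-\lambda)P$ and $Q'=(n+\lambda)Q-1$. Hence
\[
(\log B)'=\lambda-n\,\frac{P-Q}{P+Q},\qquad P'Q-PQ'=P+Q-2nPQ,
\]
and therefore
\[
B\{1-(\log B)''\}=\frac{2n(P'Q-PQ')}{P+Q}=2n-\frac{4n^2}{1/M(n-\lambda)+1/M(n+\lambda)} .
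\]
The Normal hazard function $1/M$ is convex on $\mathbb R$ \citep{sampford1953}. Thus the last denominator is nondecreasing in $\lambda\ge0$, as required.
\end{proof}

\begin{lemma}\label{lem:gamma}
For $m\ge0$ and $z,\sigma>0$, we have $\Gamma^m(z,\sigma)\ge0$.
\end{lemma}

\begin{proof}
We drop the superscript. Using \eqref{eq:ident}, $\partial_\sigma k=\sigma/k$ and $\partial_\sigma(k/\sigma)=-1/(k\sigma^2)$, we find
\begin{align}
\sigma\Gamma_z&=\sigma+k-q_z-k\sigma\psi''q_z-zq_{zz},\label{eq:Gz}\\
\Gamma_\sigma&=z\Big(\frac{q_z}{\sigma^2}-\frac1{k\sigma^2}-\psi''q_z\Big)+k\sigma\{\mu(\psi''-k^{-2})-\psi'''\}.\label{eq:Gs}
\end{align}
By Lemma \ref{lem:third}, the last term of \eqref{eq:Gs} is at most $kq(\psi''-k^{-2})/\sigma$. By \eqref{eq:curv} and Lemma \ref{lem:convex}, this is at most $kzq_z(\psi''-k^{-2})/\sigma$. Collecting terms, and using $(k-\sigma)(k+\sigma)=1$ and then \eqref{eq:Gz}, gives
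\[
\Gamma_\sigma\le\frac{z(k-\sigma)}{k\sigma^2}\big(k\sigma\psi''q_z+q_z-k-\sigma\big)
=-\frac{z(k-\sigma)}{k\sigma^2}\big(\sigma\Gamma_z+zq_{zz}\big).
\]
Since $q_{zz}\ge0$ by Lemma \ref{lem:convex},
\[
\Gamma_\sigma+z\Big(\frac1\sigma-\frac1k\Big)\Gamma_z\le0 .
\]
Thus $\Gamma$ is nonincreasing in $\sigma$ along each curve $z=C\sigma/(\sigma+k)$, $C>0$, because such a curve has $\textup{d}\log z/\textup{d}\sigma=1/\sigma-1/k$. Every point with $z,\sigma>0$ lies on one of these curves, and $z$ is bounded along it. By $q_z\le k$ and \eqref{eq:basic},
\[
\Gamma\ge z-k\mu\ge z-k^2z/\sigma^2=-z/\sigma^2,
\]
and the right side tends to $0$ along the curve as $\sigma\to\infty$. Hence $\Gamma\ge0$ on the whole curve.
\end{proof}

\begin{lemma}\label{lem:all}
For $L\in\mathcal C$ and $z,\sigma>0$, we have $\Gamma(z,\sigma)\ge0$.
\end{lemma}

\begin{proof}
Fix $(z,\sigma)$. Both $q^m$ and $q^m_z$ are continuous in $m$, and $q^0=kz$. As $m\to\infty$, $L_m\to0$ in probability, so $q^m\to\sigma z$ and $q^m_z\to\sigma$. Since $\sigma z<q\le kz$, there is a largest $m_1$ with $q^{m_1}=q$, and $q^m\le q$ for all $m\ge m_1$.

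Lemma \ref{lem:sign}(a) gives $q^{m_1}_z\ge q_z$, and $q_z>\sigma$. So some $m\ge m_1$ satisfies $q^m_z=q_z$. For this $m$, Lemma \ref{lem:sign}(b) gives $q_{zz}\le q^m_{zz}$, and the last identity in \eqref{eq:ident} gives $\mu\le\mu^m$. Therefore $\Gamma\ge\Gamma^m\ge0$ by Lemma \ref{lem:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantile}]
Let $\zeta(\sigma)=z(\sigma+k)/(\sigma_2+k_2)$. Then $\zeta(\sigma_1)=y$, $\zeta(\sigma_2)=z$ and $\zeta'=\zeta/k$. For $\sigma>0$, \eqref{eq:ident} and Lemma \ref{lem:all} give
\[
\frac{\textup d}{\textup d\sigma}\{q(\zeta,\sigma)-\sigma\zeta\}
=\frac{\zeta q_z}k+\sigma\mu-\zeta-\frac{\sigma\zeta}k=-\frac\sigma k\,\Gamma(\zeta,\sigma)\le0 .
\]
Hence $q(z,\sigma_2)-\sigma_2z\le q(y,\sigma_1)-\sigma_1y$; the case $\sigma_1=0$ follows by continuity. The equality in the theorem holds because $(k-\sigma)\zeta(\sigma)$ is constant.
\end{proof}

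\section{Proof of Theorem \ref{thm:main}}\label{a:main}

Set $\sigma_1=(1-R^2)^{1/2}/R$ and $\sigma_2=(\kappa-R^2)^{1/2}/R$, so that $k_1=1/R$, $k_2=\kappa^{1/2}/R$ and $c_h=Rq(z_{1-\alpha},\sigma_2)$. For $y\in\mathbb R$, define
\begin{align*}
\delta_h(y)&=R\{q(z_{1-\alpha},\sigma_2)-q(y,\sigma_1)\},\\
\delta_\CR(y)&=R(k_2z_{1-\alpha}-k_1y),\qquad
\delta_\EB(y)=R(\sigma_2z_{1-\alpha}-\sigma_1y).
\end{align*}
By Theorem \ref{thm:power},
\begin{equation}\label{eq:sign}
\beta_h(\delta)-\Pb(y)\ \text{ has the sign of }\ \delta-\delta_h(y).
\end{equation}
Similarly $\beta_\CR\{\delta_\CR(y)\}=\Pb(y)$, and $\beta_\EB\{\delta_\EB(y)\}=\Pb(y)$ when $R^2<1$.

Theorem \ref{thm:quantile} with $z=z_{1-\alpha}$ has $y=y_0$, and it states that
\[
\delta_h(y_0)\le\delta_\EB(y_0)=\delta_\CR(y_0)=\delta_0 .
\]
By Proposition \ref{prop:disp}, $\delta_h-\delta_\CR$ is nondecreasing in $y$ and $\delta_h-\delta_\EB$ is nonincreasing. Thus
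\begin{equation}\label{eq:max}
\delta_h(y)\le\delta_\CR(y)\quad(y\le y_0),\qquad \delta_h(y)\le\delta_\EB(y)\quad(y\ge y_0).
\end{equation}
If $\delta\ge\delta_0$, write $\delta=\delta_\CR(y)$ with $y\le y_0$; then \eqref{eq:sign} and \eqref{eq:max} give $\beta_h(\delta)\ge\beta_\CR(\delta)$. If $\delta<\delta_0$ and $R^2<1$, write $\delta=\delta_\EB(y)$ with $y>y_0$; the same argument gives $\beta_h(\delta)\ge\beta_\EB(\delta)$. If $\delta<\delta_0$ and $R^2=1$, then $\beta_\EB(\delta)=0$. This proves \eqref{eq:main}.

For the Mahalanobis criterion, $L$ converges in distribution to $\mathcal N(0,1)$ as $a\to\infty$, so $\beta_h(\delta)\to\beta_\CR(\delta)$. Also $|L|\le a^{1/2}$, so $\beta_h(\delta)\to\beta_\EB(\delta)$ for each $\delta<\delta_0$ as $a\to0$. These two limits show that \eqref{eq:main} is best possible. \qed

\section{Proof of Theorem \ref{thm:cross}}\label{a:cross}

We need one more lemma, which bounds $\mu$ from below.

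\begin{lemma}\label{lem:lower}
If $L\in\mathcal C$ is not standard Normal, then $zq_z<k^2\mu$ for all $z,\sigma>0$.
\end{lemma}

\begin{proof}
If $k\mu\ge z$, the claim follows from $q_z<k$. Suppose that $k\mu<z$; note that $\mu>0$ by \eqref{eq:basic}. Let
\[
J(x)=\frac{\Phi(x)-1/2}{\phi(x)}=\int_0^xe^{xv-v^2/2}\dd v=x\int_0^1e^{x^2(t-t^2/2)}\dd t ,
\]
so that $J(x)/x$ is strictly increasing for $x>0$. By symmetry, \eqref{eq:tangent} and $q\le k^2\mu$,
\[
J(z)q_z=\int_0^q\frac{f_\sigma(q-v)}{f_\sigma(q)}\dd v\le\int_0^{k^2\mu}e^{\mu v-v^2/(2k^2)}\dd v=kJ(k\mu).
\]
Hence $q_z/k\le J(k\mu)/J(z)<k\mu/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
We keep the notation of Appendix \ref{a:main}.

(i) Let $x=q(z_{1-\alpha},\sigma_2)>0$ and $u(\sigma)=\Phi^{-1}\{F_\sigma(x)\}>0$. Then $u(\sigma_2)=z_{1-\alpha}$ and $\beta_h(0)=\Pb\{u(\sigma_1)\}$, where $u(0)$ may be infinite. Differentiating $q\{u(\sigma),\sigma\}=x$ gives $u'=-\sigma\mu/q_z$. By Lemma \ref{lem:lower},
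\[
\frac{\textup d}{\textup d\sigma}(ku)=\frac\sigma{kq_z}(uq_z-k^2\mu)<0\qquad(\sigma>0).
\]
Since $\kappa>1$, we have $\sigma_1<\sigma_2$, and $F_\sigma(x)$ is continuous at $\sigma=0$. Therefore $u(\sigma_1)>z_{1-\alpha}k_2/k_1=\kappa^{1/2}z_{1-\alpha}$, that is, $\beta_h(0)<\beta_\CR(0)$. Because $\delta_0>0$ when $\kappa>1$, Theorem \ref{thm:main} gives $\beta_h(0)\ge\beta_\EB(0)$.

(ii) By Proposition \ref{prop:disp}, $\delta_h-\delta_\CR$ is continuous and strictly increasing in $y$. If $\kappa=1$, it vanishes at $y^*=z_{1-\alpha}$. If $\kappa>1$, it is nonpositive at $y_0$ by \eqref{eq:max}. It is positive at $y=\kappa^{1/2}z_{1-\alpha}$, because there $\delta_\CR(y)=0$, while $\delta_h(y)>0$ by part (i) and \eqref{eq:sign}. So it has a unique zero $y^*\in[y_0,\kappa^{1/2}z_{1-\alpha})$.

Put $\delta^*=\delta_\CR(y^*)$, which is $0$ if $\kappa=1$ and lies in $(0,\delta_0]$ if $\kappa>1$. For $\delta=\delta_\CR(y)$, \eqref{eq:sign} shows that $\beta_h(\delta)-\beta_\CR(\delta)$ has the sign of $\delta_\CR(y)-\delta_h(y)$. This is the sign of $y^*-y=\delta-\delta^*$.
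\end{proof}

\section{Proof of Theorem \ref{thm:size}}\label{a:size}

Let $y=z_{1-\gamma}\le z_{1-\alpha}$. The three sample sizes are $V/\tau^2$ times the squares of $\delta_h(y)$, $\delta_\CR(y)$ and $\delta_\EB(y)$. All three of these are nonnegative; for $\delta_h(y)$ this follows from $q_\sigma=\sigma\mu\ge0$ at $z=z_{1-\alpha}$. Thus \eqref{eq:max} gives $N_h\le\max(N_\CR,N_\EB)$. For the Mahalanobis criterion, $N_h$ tends to $N_\CR$ as $a\to\infty$ and to $N_\EB$ as $a\to0$, so the bound is best possible.

By Appendix \ref{a:cross}, $\delta_h(y)\le\delta_\CR(y)$ if and only if $y\le y^*$, that is, $\gamma\ge\Pb(y^*)=\beta_\CR(\delta^*)$. Finally, $y^*\ge y_0$, and $y_0$ is smallest at $R^2=1$, where it equals $z_{1-\alpha}\{\kappa^{1/2}-(\kappa-1)^{1/2}\}>0$. \qed

\end{document}
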